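\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Planar graphs with two precolored short cycles:\\ the optimal distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a plane graph with two precolored faces of length at most four, in which the triangles are pairwise disjoint and separate the two faces. Dvo\v{r}\'ak and Lidick\'y proved that if the faces are sufficiently far apart, then only two families of subgraphs can prevent an extension to a $3$-coloring. We determine the smallest distance for which this holds. It is $11$ for two $4$-cycles, $9$ for a $4$-cycle and a triangle, and $7$ for two triangles.
\end{abstract}

\section{Introduction}

By Gr\"otzsch's theorem~\cite{gro}, triangle-free planar graphs are $3$-colorable, and Aksenov~\cite{aks} showed that the coloring can be prescribed on one face of length at most four. Two such faces can interact at an arbitrary distance, either through the graphs of Thomas and Walls~\cite{tw} or through the winding number in a quadrangulation. This interaction is one of the basic cases in the structure theory of $4$-critical triangle-free graphs on surfaces~\cite{dkt4,dl3}.

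Dvo\v{r}\'ak and Lidick\'y~\cite{dl1,dl2} proved that no other interaction is possible at a large distance. Their distance is not explicit, and it depends on the large constant of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt4}. When there are no other cycles of length at most four, they showed that distance four removes all interaction~\cite{cyl}. Here we find the exact threshold in the general case.

We need some definitions. The \emph{cylinder} is the sphere with two holes. In our drawings each hole is surrounded by a cycle called a \emph{ring}, and the regions containing the holes are not counted as faces. A \emph{precoloring} is a $3$-coloring of the rings. A graph is \emph{critical} if every proper subgraph containing the rings admits an extension of some precoloring that does not extend to the whole graph. It is \emph{tame} if its triangles are non-contractible and pairwise vertex-disjoint.

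Let $T'_n$ consist of the $4$-cycles $K_i=s_{i-1}s_ia_ib_i$ for $1\le i\le n$ and the edges $b_ia_{i+1}$ for $1\le i<n$. Its rings are $K_1$ and $K_n$, and its \emph{interface pairs} are $\{s_0,a_1\}$ and $\{s_n,b_n\}$. \emph{Patching}~\cite{four} replaces each vertex of an independent set of vertices of degree three, with neighbors $x,y,z$, by a quadrangulated disk bounded by an induced $6$-cycle $xaybzc$. \emph{Framing} adds a new ring of length four through each interface pair; each of its other two vertices is either new or taken from the old ring. A \emph{Thomas-Walls cylinder} is a graph obtained from some $T'_n$ by patching and framing.

A \emph{$3,3$-quadrangulation} has two rings of length three and only $4$-faces. A \emph{near $3,3$-quadrangulation} arises from one by subdividing at most one edge of each ring.

\begin{theorem}[\cite{dl2}]\label{old}
There is a constant $D$ such that every tame critical graph with rings of length at most four at distance at least $D$ is a Thomas-Walls cylinder or a near $3,3$-quadrangulation.
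\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a tame critical graph in the cylinder with rings $C_1$ and $C_2$ of length at most four. If the distance between $C_1$ and $C_2$ is at least
\[2(|C_1|+|C_2|)-5,\]
then $G$ is a Thomas-Walls cylinder or a near $3,3$-quadrangulation. For every choice of the ring lengths, the bound cannot be decreased.
\end{theorem}

Thus the best constant in Theorem~\ref{old} is $D=11$. We also obtain an explicit form of the first application in~\cite{dl2}.

\begin{corollary}
In a triangle-free plane graph, every precoloring of a $4$-face and of a vertex $v$ at distance at least $9$ from it extends to a $3$-coloring.
\end{corollary}
\begin{proof}
Attach a triangle at $v$ and make it the second ring. In a connected subgraph containing the rings, this triangle lies on a face of length at least six. Neither family in Theorem~\ref{main} has such a face.
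\end{proof}

As in~\cite{dkt5,dl2}, we identify opposite vertices of $4$-faces. Rather than searching for a long grid, we create a few edge-cuts that meet no $4$-face. These cuts survive all further identifications, so we can finish in a graph without $4$-faces. Section~\ref{s2} develops this tool. Section~\ref{s3} treats graphs without $4$-faces, using the computer-assisted classification of~\cite{cyl}. Sections~\ref{s4} and~\ref{s5} deal with graphs in which two rings or one ring are triangles, and Section~\ref{s6} proves Theorem~\ref{main}. We use Theorem~\ref{old} as a black box, applied to auxiliary graphs with very distant rings.

\section{Folding a cylinder}\label{s2}

From now on, graphs are simple, are drawn in the cylinder with rings of length at most four, and have no contractible triangles. The colors $1,2,3$ are taken modulo $3$, and $d(X,Y)$ denotes distance. A precoloring is \emph{bad} if it does not extend. A graph $H$ \emph{dominates} $G$ if all bad precolorings of $G$ are bad in $H$.

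A \emph{skeleton} of $G$ is a minimal subgraph that contains the rings and dominates $G$. It is critical (for convenience we allow it to be the union of the rings). In a critical graph, vertices outside the rings have degree at least three, and the part between two non-contractible cycles is again critical.

The three \emph{shifts} of a coloring are obtained by adding a constant. The six colorings of a non-contractible triangle form two classes of shifts, distinguished by their \emph{sign}, the direction in which the colors increase around the cylinder. A coloring of a $4$-cycle is \emph{$pq$-diagonal} if the opposite vertices $p$ and $q$ have different colors. The \emph{weight} of a face $f$ is $|f|-4$.

Let us recall the results that we need.

\begin{theorem}[\cite{aks}]\label{one}
Every coloring of one ring extends to a $3$-coloring.
\end{theorem}

\begin{theorem}[\cite{gt,eight,nine,tho}]\label{disk}
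Let a closed walk $W$ of length $k\le 9$ in a critical graph bound an open disk $\Lambda$ that is not a face. Then $k\ge6$ and the faces in $\Lambda$ have total weight at most $k-6$.

If $k=7$, then the unique $5$-face in $\Lambda$ meets $W$ in a path of length at least two. A coloring of $W$ then fails to extend to $\Lambda$ only if the rest of $W$ is \emph{monotone}, that is, the color increases by one along each of its edges in one direction.

If $\Lambda$ contains no $4$-face, then either $k\ge 8$ and $\Lambda$ contains just one chord, or $k=9$ and $\Lambda$ contains just one vertex, adjacent to every third vertex of $W$.
\end{theorem}

A path joining opposite vertices of a non-contractible $4$-cycle, on one side of it, forms a contractible cycle with one of its halves. In a critical graph, a path of length two or three of this kind therefore bounds a face together with that half.

A ring of a Thomas-Walls cylinder is \emph{strong} if it is not changed by patching or framing. A coloring of a ring is \emph{dangerous} if the interface pair gets different colors, or if the ring is strong and only two colors are used.

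\begin{theorem}[\cite{dl1}, Sections 2 and 4]\label{part1}
\ 
\begin{itemize}
\item[(a)] In a tame $3,3$-quadrangulation with rings at distance at least three, a precoloring extends if and only if it has the same sign on both rings.
\item[(b)] In a Thomas-Walls cylinder with $n\ge4$, a precoloring is bad if and only if it is dangerous on both rings.
\item[(c)] Let $G$ be tame and critical, with rings of length four. If some coloring of one ring has no extension that is $pq$-diagonal on the other ring, then $G$ is a Thomas-Walls cylinder.
\end{itemize}
\end{theorem}

Let $abcd$ be a $4$-face of a critical graph $G$, where $a$ and $c$ are non-adjacent and not on a common ring. Let $G/ac$ be obtained by identifying $a$ and $c$ to a vertex $o$ and suppressing parallel edges. \emph{Folding} the face means replacing $G$ by a skeleton $G'$ of $G/ac$. Then $G'$ dominates $G$, and all new triangles contain $o$. The following standard observation goes back to~\cite{dkt4}.

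\begin{lemma}\label{fold}
The graph $G/ac$ has no contractible triangle, and its contractible $4$-cycles enclose only $4$-faces of $G$. If a face $f$ of $G'$ has length at most seven and passes through $o$ at most once, then the faces of $G$ in $f$ have total weight at most $|f|-4$.
\end{lemma}
\begin{proof}
Consider a closed walk that bounds an open disk and passes through $o$ at most once. Either it is a closed walk of $G$, or it becomes one after inserting $abc$ or $adc$. In the second case, choose the path so that the disk contains the face $abcd$. Now apply Theorem~\ref{disk}.
\end{proof}

An edge is \emph{clean} if it lies on no contractible $4$-cycle. A \emph{cut} is a partition of the vertices into a \emph{lower} and an \emph{upper} side, and it is clean if all edges between the sides are clean. By Lemma~\ref{fold}, clean edges and cuts remain clean under all folds. Hence $k$ edge-disjoint clean cuts separating two sets keep them at distance at least $k$.

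A $4$-face crosses a cut \emph{straight} if it has two adjacent vertices on each side. Any other $4$-face meeting both sides has a vertex whose two neighbors on the face are on the other side. To \emph{clean} the cut, we repeatedly fold such faces by identifying these two neighbors.

\begin{lemma}\label{cleaning}
If no $4$-face crosses a cut straight, then this remains true during the cleaning.
\end{lemma}
\begin{proof}
A new $4$-face is filled by old ones. In each old face, pair up the edges of the cut so that paired edges share a vertex. If the new face crossed the cut straight, its two edges in the cut would be linked by a sequence of such pairs. Their lower ends would then be in the same class of the bipartition of the filled disk, although they are adjacent.
\end{proof}

Let $S$ and $S'$ be connected sets of vertices containing the first and the second ring, with $d(S,S')\ge N$. The \emph{level} of a vertex is its distance from $S$. A $4$-face is \emph{tight} if its vertices have levels $i,i,i+1,i+1$ in order and each of them lies on an $S$--$S'$ path of length $N$. As shown in~\cite{dkt5} and in the proof of the cutting lemma of~\cite{dl2}, a $4$-face is tight whenever both identifications of opposite vertices decrease $d(S,S')$ below $N$.

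A \emph{layer} is formed by non-contractible cycles $b_1\ldots b_k$ and $c_1\ldots c_k$ on consecutive levels such that all cycles $b_ib_{i+1}c_{i+1}c_i$ bound tight faces.

\begin{lemma}\label{band}
Let $G$ be critical and let $2\le j\le N-3$. Suppose that every $4$-face with a vertex of level $j$ or $j+1$ is tight. Then one of the following holds.
\begin{itemize}
\item[(a)] For some $i\in\{j,j+1\}$, there is a cut that no $4$-face crosses straight, with all levels below $i$ on the lower side and all levels above $i$ on the upper side.
\item[(b)] There is a layer between levels $j$ and $j+1$. Let $G^\circ$ be obtained by contracting its edges $b_ic_i$. Every cycle of length at most five in $G^\circ$ lies on one side of the contracted cycle. If $(\psi_1,\psi_2)$ is bad in $G$, then both $(\psi_1\pm1,\psi_2)$ are bad in $G^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R_i$ consist of the edges of $4$-faces with both ends at level $i$. Every vertex of $R_i$ has a neighbor in each of the disjoint connected sets $\{v:d(v,S)<i\}$ and $\{v:d(v,S')<N-i\}$. By planarity, $R_i$ is a union of paths or a single cycle separating these sets.

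A proper $2$-coloring of $R_i$ distributes level $i$ as required in (a). Suppose that $R_i$ is an odd cycle, but one of its edges lies on no $4$-face towards level $i-1$, or on none towards level $i+1$. Then we put both ends of this edge on the upper side, or on the lower side, respectively, and alternate elsewhere. If this fails for both values of $i$, then the $4$-faces between $R_j$ and $R_{j+1}$ match their edges in cyclic order, and they form a layer.

Let $P$ be a path of length at most three joining two vertices of one cycle of the layer, and otherwise drawn outside the layer. Say it lies on the side of $S$. It bounds a disk together with an arc of the cycle. Each inner vertex of the arc has a shortest path to $S$, and thus is adjacent to an inner vertex of $P$. Since there are no contractible triangles, planarity forces the arc to be a single edge and $P$ to have length three. The same holds on the other side, which gives the claim about cycles.

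Finally, a coloring of $G^\circ$ gives a coloring of $G$ after adding $1$ or $-1$ on one side of the layer.
\end{proof}

\begin{corollary}\label{event}
Suppose that all edges leaving $S$ are clean. Suppose also that either $N\ge5$ and all edges leaving $S'$ are clean, or $N\ge6$. By folds that identify only vertices outside $S$ at distance at least $N-4$ from $S'$, we can obtain one of the following:
\begin{itemize}
\item[(i)] a triangle disjoint from $S\cup S'$;
\item[(ii)] a clean cut whose lower side contains $S$ and its neighbors, and is at distance at least $N-3$ from $S'$;
\item[(iii)] a layer between levels $2$ and $3$.
\end{itemize}
\end{corollary}
\begin{proof}
Fold vertices of level at most four as long as this keeps $d(S,S')\ge N$. Afterwards Lemma~\ref{band} applies with $j=2$. In its case (a), clean the cut. If we ever need to identify adjacent vertices, then (i) holds.
\end{proof}

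\section{Graphs without $4$-faces}\label{s3}

A critical graph without $4$-faces is \emph{reduced}. A \emph{brick} is a connected critical graph with distinct rings and no other cycle of length at most four.

\begin{theorem}[\cite{cyl}, Figures 1 and 2]\label{bricks}
There are exactly $22$ bricks. Writing rings of length four as $c_0c_1c_2c_3$ and $d_0d_1d_2d_3$, they are:
\begin{itemize}
\item eight \emph{simple} bricks, whose rings share a vertex, share an edge, or are joined by one edge;
\item three \emph{double} bricks, whose rings are joined by two disjoint edges with opposite ends on some ring of length four;
\item the \emph{step}, with $c_0=d_0$ and the edge $c_2d_2$;
\item the brick $B_0=B_1+c_1d_1$;
\item the nine \emph{large} bricks below.
\end{itemize}
\end{theorem}
Here $(X)$ is a vertex whose further neighbors are $X$, and $[\,\cdots]$ is a vertex to which the indicated path is attached. The two starred vertices of a brick are adjacent.
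\[
\begin{array}{ll}
B_1:&\text{path }(c_0d_0)(c_2d_2)\\
B_2:&\text{path }(c_0d_0)(c_2)(d_1)(c_3d_3)\\
B_3:&\text{path }(c_0d_0)(c_2)(d_1)(c_0d_3)\\
B_4:&\text{$5$-cycle }(c_0d_0)(c_2)(d_1)(c_3)(d_2)\\
B_5:&\text{$5$-cycle }(c_0)(c_2)(d_2)(d_0)[(c_3d_3)]\\
B_6:&\text{$5$-cycle }(c_3)[(c_0d_0)](d_3)(d_1)[(c_2d_0)]\\
B_7:&\text{$5$-cycle }(c_0)[(c_1d_1)](d_0)(d_2)[(c_3)(c_1d_2)]\\
B_8:&\text{two $5$-cycles }(c_0)(c_2)(d_2)(d_0)*\\
B_9:&v=(c_0d_0)\text{ and $5$-cycles }(c_1)(c_3)(v)(d_3)*,\ (d_3)(d_1)(v)(c_1)*
\end{array}
\]

A \emph{rectangle} on an edge $e$ of a $4$-cycle is the set of the three colorings of the cycle that extend a given coloring of $e$. Fix a coloring of one ring of a brick. The following facts are checked directly from the list.
\begin{itemize}
\item In a large brick, there are opposite vertices $p,q$ of the other ring and a color $\gamma$ such that all bad colorings of that ring give $p$ and $q$ the same color, different from $\gamma$. The only exception occurs in $B_4$, where there may be three bad colorings that agree on no vertex. In both cases, the colorings that extend meet every rectangle and contain a rectangle.
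\item In $B_0$, a precoloring is bad exactly when $c_1$ and $d_1$ have the same color, or both pairs $c_0,c_2$ and $d_0,d_2$ are monochromatic with different colors.
\item If the other ring has length four, then the colorings of it that extend contain a rectangle. The only exception is the step, when $c_0$ and $c_2$ have the same color.
\end{itemize}

Let $G$ be reduced, with a bad precoloring. A maximal sequence $Q_0,\ldots,Q_n$ of non-crossing non-contractible $(\le\!4)$-cycles, from left to right, cuts $G$ into bricks. An \emph{attachment} of a brick is a vertex of its ring that has degree at least three in the brick. Every vertex of an inner cycle $Q_i$ is a left or a right attachment.

The \emph{left set} of $Q_i$ consists of its colorings that extend to the left, agreeing with the precoloring. The \emph{right set} is defined likewise, and the two sets are disjoint. Every rectangle contains both kinds of diagonal colorings, so the facts above imply the following.
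\begin{equation}\label{rect}
\parbox{0.87\linewidth}{\emph{If the last brick is not a step, then the right set of every inner $4$-cycle contains a rectangle, and no brick except the last is large.}}
\end{equation}
To \emph{cap} an edge $e$ of $Q_i$, discard one side of $Q_i$ and add in its place a vertex adjacent to both ends of $e$. This makes a new ring of length three, whose colorings correspond to the rectangles on $e$. No contractible $4$-cycle arises unless $e$ lies in a triangle on the remaining side.

The \emph{ladder} consists of rings $u_1u_2u_3$ and $v_1v_2v_3$ and adjacent vertices $a_1,a_2$, where $a_1$ is joined to $u_1,v_2$ and $a_2$ is joined to $u_2,v_1$. A precoloring of the ladder is bad exactly when $u_i$ and $v_i$ have the same color for all $i$.

\begin{lemma}\label{base33}
Let $G$ be reduced, with two rings of length three and a bad precoloring. Then the rings share a vertex, or they are joined by one edge or two disjoint edges, or $G$ is the ladder. In the first three cases, $G$ has no further edges.
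\end{lemma}
\begin{proof}
By Theorem~\ref{disk}, if $G$ contains one of these configurations, then it is one of them. Let $G$ be a smallest graph containing none, and let $T$ be its right ring. In the four listed graphs, a coloring of one ring extends to $2$, $4$, $3$ and $5$ colorings of the other one, respectively.

Suppose that $G$ has a third triangle. Its left and right sets have at most six elements together, and each of its vertices is an attachment. So one side consists of two edges, and the other side either shares the remaining vertex $t$ or consists of two edges, one of them at $t$. The three colorings excluded by the first side give $t$ three different colors. Hence they cannot include all colorings allowed by the second side. We conclude that there is no third triangle.

Consider an inner cycle $Q=prqs$ in which $r$ and $s$ are not left attachments. Both are right attachments. So $Q$ is disjoint from $T$, and capping an edge of $Q$ gives neither a contractible $4$-cycle nor a ladder. By minimality, a coloring of this edge extends to the right unless one of its ends has the color of its (unique) neighbor in $T$. Moreover, opposite vertices of $Q$ have no common neighbor in $T$.

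This excludes that the first brick has a single attachment $p$ on $Q_1$: color $p$ and then $r$, avoiding conflicts. It also gives the following.
\begin{equation}\label{opp}
\parbox{0.87\linewidth}{\emph{No inner cycle $Q=prqs$ has a double brick with attachments $p,q$ on its left.}}
\end{equation}
Indeed, the left set would contain all colorings avoiding a color $\alpha$ at $p$ and a color $\beta$ at $q$. Pick $\gamma\notin\{\alpha,\beta\}$. By symmetry, $p$ has no neighbor in $T$ of color $\gamma$, and $r$ has none of color $\beta$. The rectangle with $p,r$ colored $\gamma,\beta$ lies in the left set and meets the right set.

Hence $Q_1=u_1u_2a_2a_1$ shares the edge $u_1u_2$, colored $1,2$, with the left ring. The pair $(a_1,a_2)$ can be colored $(2,1)$, $(2,3)$ or $(3,1)$, and both its vertices are right attachments. By (\ref{rect}) and (\ref{opp}), the second brick is $B_0$, or it is simple and its rings share $a_1a_2$.

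If it is $B_0$, say with $c_1=a_1$, then the colorings $(2,3)$ and $(3,1)$ together extend to all $d_0d_2$-diagonal colorings of $Q_2$. This contradicts (\ref{rect}). Otherwise $Q_2\ne T$, and we cap the edge $a_1a_2$ of $Q_2$. All three of its colorings are bad. By minimality, $a_1$ and $a_2$ have neighbors in $T$ of colors $2$ and $1$, respectively. Thus $G$ contains the ladder.
\end{proof}

With this lemma in hand, the proof of (\ref{opp}) applies to every reduced graph whose right ring is a triangle.

Let $C=wxyz$ be a ring, labeled so that $x$ and $z$ are precolored alike, and let $L$ be the set of neighbors of $w$ and $y$. The ring is \emph{guarded} if $L$ is independent. It is \emph{narrow} if $w$ and $y$ have degree two and one of the following holds:
\begin{itemize}
\item their faces both have length five, and $x$ or $z$ has degree three (we say that $C$ \emph{starts a step});
\item their faces have lengths five and six, and both $x$ and $z$ have degree three.
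\end{itemize}
Suppose that the other ring is a triangle $T$, and that $x$ and $z$ have color $1$. We write $A$ for the set of colorings of $T$ to which the coloring of $C$ extends. For $t\in V(T)$, let $[t=c]$ and $[t\ne c]$ denote the corresponding sets of two and four colorings.

\begin{lemma}\label{base43}
Let $G$ be reduced, with a guarded ring $C$ and a triangle ring $T$. Then $A\supseteq[t=1]$ for some $t$. If $C$ is not narrow, then:
\begin{itemize}
\item $|A|\ge3$ if $x,z\notin V(T)$;
\item $A\supseteq[t\ne1]$ for some $t$ if $d(L,T)\ge1$;
\item $|A|=6$ if $d(L,T)\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $C$ is narrow, then $A$ is non-empty and invariant under exchanging the colors $2$ and $3$. Assume that it is not narrow and that $|A|<6$.

Suppose that two adjacent vertices of $C$, say $y$ and $z$, have degree two. Replace them by a single vertex and apply Lemma~\ref{base33}. There are three possibilities:
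\begin{itemize}
\item $x\in V(T)$ and $A=[x=1]$;
\item we get the ladder, $|A|=5$, and $d(L,T)=1$;
\item the only constraints are edges from $x$ and from $w$ to distinct vertices of $T$.
\end{itemize}
All claims follow in each case.

Otherwise, by (\ref{rect}), (\ref{opp}) and the independence of $L$, the first brick is $B_0$ or a double brick joining $x,z$ to adjacent vertices $p,r$ of a $4$-cycle. In the latter case, cap $pr$. The other two vertices are right attachments, so $p,r\notin V(T)$ and $pr$ is in no triangle. By Lemma~\ref{base33}, one of the colorings $(2,3)$ and $(3,2)$ of $pr$ extends, a contradiction.

So the first brick is $B_0$, with $\{c_0,c_2\}=\{x,z\}$ and say $c_1=w$ of color $3$. Then $d_1\in L$, and the left set of $d_0d_1d_2d_3$ is
\[\{2131,\ 3121,\ 1232,\ 3212,\ 1212,\ 1213\}.\]
It suffices to show that $|A|=5$ and $d(L,T)=1$. The vertex $d_3$ is a right attachment. Suppose first that all right attachments lie in one edge, say $d_0d_3$. This edge gets five colorings from the left. So $|A|=5$, and by Lemma~\ref{base33} the edge belongs to $T$.

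Otherwise we cap $d_0d_1$ and $d_1d_2$, using the rectangles in which $d_1$ has color $2$ and the other end has color $1$. One of $d_0,d_2$ has no neighbor in $T$ of color $1$. Hence in a bad precoloring, $d_1$ has a neighbor $t\in V(T)$ of color $2$. By Theorem~\ref{disk} with $k=9$, the only other edge between $Q_1$ and $T$ is $d_3t'$ for some $t'\ne t$. The list above shows that $t'$ has color $1$.
\end{proof}

\begin{lemma}\label{base44}
Let $G$ be reduced, with guarded rings $C$ and $C'$ that are not narrow. Let $L$ and $L'$ be the corresponding sets, with $d(L,L')\ge2$. Fix a coloring of $C'$. Let $\Psi$ be a set of colorings of $C$ that differ by permutations of colors, give $x$ exactly $k$ different colors, and are all bad. Then $k+d(L,L')\le4$.
\end{lemma}
\begin{proof}
If $G$ is a single brick, then the list shows that it is $B_1$ or $B_8$, with $\{c_0,c_2\}=\{x,z\}$ and $\{d_0,d_2\}=\{x',z'\}$. In $B_1$ we have $d(L,L')=2$, and $x,x'$ must have different colors. In $B_8$ we have $d(L,L')=3$, and they must have the same color.

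Otherwise, observe that if a left set contains a rectangle on an edge $e$, then $d(L',e)\le1$. To see this, cap $e$ and apply Lemma~\ref{base43} to $C'$ in a skeleton. Capping can make $C'$ narrow only when $e$ is the middle edge of a path of length three from $x'$ to $z'$, and then $d(L',e)=1$ anyway.

In particular, no two adjacent vertices of $C$ have degree two. By (\ref{rect}), the first brick is double or $B_0$, and $Q_1$ is a $4$-cycle. The left set of $Q_1$ contains a rectangle on an edge with both ends at distance at most one from $L$, so $d(L,L')\le2$. The only exception is the double brick joining $x,z$ to opposite vertices, where we get $d(L,L')\le3$.

Now cap the edge of a rectangle in the right set of $Q_1$, and apply Lemma~\ref{base43} to $C$. It gives $k\le2$. In the exceptional case, $C$ is not narrow and $Q_1\cap L=\emptyset$, so it gives $k=1$.
\end{proof}

\section{Two triangles}\label{s4}

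\begin{lemma}\label{sign}
Let $G$ be critical, with rings $C$ and $T$, where $T$ is a triangle, and with no other triangles. Unless $G$ is a near $3,3$-quadrangulation, every coloring of $C$ extends to colorings of $T$ of both signs.
\end{lemma}
\begin{proof}
If $C$ is a triangle meeting $T$, use Theorem~\ref{disk}. Otherwise glue a long cylindrical grid of circumference three to $T$. The result is tame, and its contractible $(\le\!5)$-cycles bound faces. If a sign is missing, then it has a bad precoloring. By Theorem~\ref{old}, its skeleton is a near $3,3$-quadrangulation. The faces of this skeleton have length at most five, so it is the whole graph.
\end{proof}

A \emph{piece} is a critical graph whose rings $T_1,T_2$ are triangles and which has no other triangles. Its \emph{length} is $d(T_1,T_2)$. It is \emph{proper} if its length is positive, and \emph{flat} if it has only $4$-faces. Fix a coloring of $T_1$, and let $a\ge b$ be the numbers of colorings of $T_2$ of the two signs to which it extends.

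\begin{theorem}\label{pieces}
For a piece of length $\ell$, the following hold.
\begin{itemize}
\item[(a)] If it is not flat, then $b\ge1$.
\item[(b)] If $\ell\ge1$, then $a\ge2$.
\item[(c)] If $\ell\ge3$, then $a=3$ or $b\ge2$.
\item[(d)] If $\ell\ge4$, then $a=3$, and $b\ge2$ unless the piece is flat.
\item[(e)] If $\ell\ge7$ and the piece is not flat, then $b=3$.
\end{itemize}
\end{theorem}

We combine pieces as follows. Cut a graph along triangles and choose a sign for each triangle. Suppose that the $i$-th part allows $n_i\ge1$ shifts with these signs. Adding sets of shifts in $\mathbb Z_3$, we see that the whole graph allows at least $\min(3,1+\sum(n_i-1))$ shifts. A non-flat piece lets us choose the relative signs in all other pieces freely, and a flat piece has $b=0$. So (a)--(d) imply the following.
\begin{equation}\label{comb}
\parbox{0.87\linewidth}{\emph{A sequence of pieces, not all flat, has no bad precoloring if it contains: two proper pieces and a further non-flat one; or a piece of length at least four and a further piece that is proper or non-flat; or a piece of length at least three and a further proper piece that is non-flat or has length at least three.}}
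\end{equation}

\begin{proof}[Proof of (a) and (b)]
Part (a) is Lemma~\ref{sign}. If $a\le1$, then some $u\in V(T_1)$ and $v\in V(T_2)$ have the same color in all colorings. Glue many copies of the piece, always identifying $v$ with the next copy of $u$. The result is tame and forces two distant vertices to have the same color. This contradicts Theorems~\ref{old} and~\ref{part1}(a).
\end{proof}

A ring vertex is \emph{touched} if it lies on a face of length at least five. This property is preserved by folds. A piece is \emph{prepared} if each ring has a touched vertex, and no $4$-face contains a ring vertex together with two of its neighbors outside the ring. In a prepared piece, untouched ring vertices have degree three.

\begin{lemma}\label{prep}
By identifying neighbors of ring vertices, a piece of length $\ell\ge3$ can be folded either to a prepared piece of length at least $\ell$, or to a graph containing two proper pieces, one of length at least $\ell-2$.
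\end{lemma}
\begin{proof}
Fold the offending faces, as in~\cite{dl1}. The first new triangles are disjoint from the ring in question and lie within distance two of it, which gives the second outcome. If none appears and a ring has no touched vertex, then the three neighbors of that ring form a triangle, a contradiction.
\end{proof}

\begin{lemma}\label{cross}
Let $spvq$ be a $4$-face of a piece, where $s\in V(T_1)$ is touched and $v$ is on no ring. Then there is no path $ptrq$ with $V(T_1)=\{s,p,t\}$ and $r\ne s$. Moreover, at most one of the two folds of this face creates a triangle.
\end{lemma}
\begin{proof}
Given such a path, one of the cycles $strq$ and $ptrqv$ is contractible and bounds a face. So $s$ is not touched or $v$ has degree two, a contradiction.

If both folds create triangles, then both pairs of opposite vertices are joined by paths of length three outside the face. These paths have a common vertex, which forms a triangle with an edge of the face. This triangle must be $T_1$, contrary to the first claim.
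\end{proof}

Let $mu$ be a ring edge of a prepared piece of length $\ell\ge3$, where $m$ is touched. To \emph{rotate} $mu$, do nothing if it is clean. Otherwise it lies on a face $muu'm'$, and we identify $u$ with $m'$, unless this creates a triangle. In that case Lemma~\ref{cross} shows that $u$ has degree at least four and so is touched, and we identify $m$ with $u'$. No triangle is created, and $mu$ becomes clean. The vertex $m'$ or $u'$ that was used is the \emph{tip}.

Now rotate an edge $e$ of $T_1$ and an edge $e'$ of $T_2$, and take a skeleton. Unless $\ell=3$ and the tips are adjacent, no triangle, and no $4$-cycle through $e$ or $e'$, passes through both identified vertices. So we get a piece in which $e$ and $e'$ are clean and $d(e,e')\ge2$.

A ring edge is \emph{guarded} if its ends are not joined by a path of length three. If a clean ring edge is not guarded, then the third ring vertex has degree two, and the other two ring edges are guarded.

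\begin{lemma}\label{apart}
In a piece, let $S$ be a clean edge or a touched vertex of $T_1$.
\begin{itemize}
\item[(i)] By folds that identify neighbors of a vertex of $S$, we can make all edges leaving $S$ clean.
\item[(ii)] If $e'$ is a guarded edge of $T_2$ and $d(S,e')\ge2$, then the piece is dominated by a reduced graph with $d(S,e')\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), it suffices that no triangle except $T_1$ ever meets $S$. Indeed, the two ring neighbors of a touched vertex do not lie on a $4$-face with it. Such a triangle could only appear if $S=wy$ and the third ring vertex $x$ is identified with a neighbor of, say, $w$ that is adjacent to a neighbor of $y$. But then $wxy$ lies on a $5$-face, so $wx$ lies on no $4$-face.

For (ii), take a smallest counterexample, and let $L'$ be the independent set of neighbors of $e'=w'y'$. Consider a $4$-face $spvq$ with $s\in S$, $p\in L'$ and $v\notin e'$; note that $v\notin L'$. By minimality, identifying $p$ with $q$ creates a triangle or an edge in $L'$. So $p$ and $q$ are joined outside the face by a path of length three, or (say) by a path $pw'y'rq$.

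We claim that identifying $s$ with $v$ creates no triangle. In the first case this is Lemma~\ref{cross}. In the second case, a path of length three from $s$ to $v$ would pass through $r$, $w'$ or $y'$. This gives a triangle on $qr$, or $d(s,e')=1$, or $v\in L'$, all of which are impossible. This fold also keeps $e'$ guarded and $d(S,e')\ge2$, contrary to minimality.

Hence on every $4$-face at a vertex of $S$, both or none of its two neighbors are in $L'$. This remains true during the folds of (i), since new $4$-faces are unions of old ones. So $L'$ stays independent, and we can afterwards clean the edges leaving $e'$ as well. The two clean cuts keep $d(S,e')\ge2$ while we fold the remaining $4$-faces.
\end{proof}

\begin{proof}[Proof of (c) and (d)]
For the second outcome of Lemma~\ref{prep}, both claims follow from (a) and (b). So let the piece be prepared.

Call a pair $(u,v)\in V(T_1)\times V(T_2)$ \emph{forbidden} if no coloring gives $u$ and $v$ the same color. Two bad colorings of $T_2$ of opposite signs agree on one vertex, and so they yield a forbidden pair. By Lemma~\ref{base33}, a pair at distance at least two in a reduced graph is not forbidden. Rotate edges at $u$ and at $v$, switch to a guarded edge at $v$ if necessary, and apply Lemma~\ref{apart}. We see that a forbidden pair requires $\ell=3$ and adjacent tips. Neither vertex of a forbidden pair is touched, since otherwise we could take it for $S$ and rotate only at the other ring.

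Let $\ell\ge4$. Then no pair is forbidden, so $a=3$. Suppose that some sign has only one coloring $\pi$ that extends. Rotate edges $e=T_1-x$ and $e'=T_2-x'$, and suppose that $e'$ is guarded. Lemma~\ref{apart} gives a reduced graph with $d(e,e')\ge2$. By Lemma~\ref{base33}, either $x=x'$ in this graph, or it has two edges, from $x$ to $e'$ and from $x'$ to $e$. In both cases $\pi$ gives $x$ and $x'$ the same color.

For a fixed $e'$ there are two choices of $x$, a contradiction. If $e'$ is not guarded for one of them, we get the same contradiction from the other two edges of $T_2$. This proves (d).

If (c) fails, then $(a,b)=(2,1)$. There are then two forbidden pairs $(u_1,v_1)$ and $(u_2,v_2)$, where $T_1=mu_1u_2$ and $T_2=nv_1v_2$. The vertices $u_i$ and $v_i$ are untouched; let $u_i'$ and $v_i'$ be their neighbors outside the rings. The $4$-faces along the rings are bounded by $5$-cycles $mm_1u_1'u_2'm_2$ and $nn_1v_1'v_2'n_2$. The tips are adjacent, so $m_1n_1$ and $m_2n_2$ are edges. They cut the region between the $5$-cycles into two disks.

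Suppose that one disk is bounded by $mm_1n_1nn_2m_2$. As $m$ is touched, it is a face. Identifying $m_1$ with $m_2$ across it creates no contractible triangle, and it yields two proper pieces. So $a=3$, a contradiction.

Hence the disks are bounded by $mm_1n_1v_1'v_2'n_2m_2$ and $nn_1m_1u_1'u_2'm_2n_2$. If the first disk is not a face, then its $5$-face contains $m_1mm_2$. Since $n_1n_2$ is not an edge, the rest of its boundary contains $m_1n_1v_1'v_2'$ or $v_1'v_2'n_2m_2$; by symmetry, the former. By Theorem~\ref{disk}, a coloring extends to this disk whenever $m_1$ and $v_2'$ have different colors. Similarly, one of the pairs $n_1,u_2'$ and $n_2,u_1'$ has the property that giving it different colors suffices for the second disk. Color $u_1,u_2,m$ by $1,2,3$ and use the corresponding row below.
\[
\begin{array}{c|ccc}
\text{pair}&m_1u_1'u_2'm_2&n_1v_1'v_2'n_2&v_1v_2n\\\hline
n_1,u_2'&1231&2132&321\\
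n_2,u_1'&2312&1231&123
\end{array}
\]
In both rows $u_2$ and $v_2$ have the same color, a contradiction.
\end{proof}

\begin{proof}[Proof of (e)]
By Lemma~\ref{prep} and (\ref{comb}), we can assume that both rings have touched vertices. Let $G$ be a smallest such counterexample, with a bad precoloring $\psi$. Whenever folds create triangles disjoint from the rings, the first and the last piece are not flat.

Suppose that a fold keeps the length at least seven, with $o$ at distance at least two from both rings. By minimality it creates triangles. The first and the last piece are then proper, with lengths adding up to at least five, contrary to (\ref{comb}). So there is no such fold.

Let $Y$ be the set of vertices at distance at most two from $T_2$ in $G$. It follows that
\begin{equation}\label{tip}
\text{\emph{no $4$-face has exactly one vertex in $Y$,}}
\end{equation}
and the same holds at $T_1$. It also follows that Lemma~\ref{band} applies with $S=T_1$, $S'=T_2$, $N=7$ and $j=3$. Contracting a layer would give a non-flat piece of length at least six with two bad shifts, contrary to (d). So we get a cut, by symmetry with $i=3$. Clean it, and stop if a triangle appears.

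The cleaning does not identify vertices of $Y$. A contractible closed walk whose vertices are at distance at least two from $T_2$ in $G$ encloses no vertex of $Y$, because a shortest path of $G$ from that vertex to $T_2$ could not leave the disk. Therefore (\ref{tip}) is preserved: a new $4$-face violating it would contain an old one violating it.

Suppose that triangles appear, and let $T'$ and $T''$ be the first and the last of them. If $o$ is on the lower side, then the outer pieces have lengths at least one and three, contrary to (\ref{comb}). So $o$ is on the upper side, and both outer pieces have length at least two. By (\ref{comb}), both have length exactly two, and the region between $T'$ and $T''$ has only $4$-faces.

Then $T''=opq$ meets $Y$, and $T'$ is disjoint from $Y$. No vertex inside the region belongs to $Y$. By (\ref{tip}), both $p$ and $q$ are in $Y$, and every face of the region at $p$ or $q$ contains the edge $pq$. So a single $4$-face contains $op$, $pq$ and $qo$, which is impossible.

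We thus obtain a piece of length at least six with a clean cut that separates the vertices within distance two of $T_1$ from those within distance two of $T_2$. By Lemma~\ref{prep} and (\ref{comb}), we can assume that it is prepared. Rotate edges $e=T_1-x$ and $e'=T_2-x'$ chosen so that $\psi(x)\ne\psi(x')$. Apply Lemma~\ref{apart}(i) to both of them, and fold all remaining $4$-faces.

The three clean cuts ensure that the rings are disjoint, that $xx'$ is the only possible edge between them, and that $d(e,e')\ge3$. By Lemma~\ref{base33}, the resulting graph must be the ladder. Each $a_i$ is then adjacent to $x$ or $x'$, and this forces $\psi(x)=\psi(x')$, a contradiction.
\end{proof}

\section{A $4$-cycle and a triangle}\label{s5}

In this section $C=wxyz$ is a guarded ring of a critical graph, and we consider only precolorings giving $x$ and $z$ the same color.

Suppose that $w$ has degree two and its face does not have length five. To \emph{drag} $z$, reattach all its edges outside $C$ to $x$, through this face, and take a skeleton. The result dominates the graph, and $C$ stays guarded. A new triangle comes from a path of length three from $x$ to $z$. This path bounds a face with $xyz$, so there is at most one new triangle, and it is non-contractible. The same applies with $w$ and $y$ exchanged.

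Since $\{w,y\}$ and $L$ are independent, every $4$-face has two opposite vertices that are both in $L$ or both outside $L\cup\{w,y\}$. Identifying them keeps $C$ guarded. If these vertices are $x$ and $z$, we drag instead.

\begin{lemma}\label{free}
If the other ring is a triangle $T$, then $A\supseteq[t=1]$ for some $t\in V(T)$.
\end{lemma}
\begin{proof}
If there is another triangle, apply induction to the part between it and $C$. Then extend by Theorem~\ref{one}, using the symmetry between the colors $2$ and $3$. Otherwise no $4$-face has a chord, and we fold or drag as above. When no $4$-face is left, use Lemma~\ref{base43}.
\end{proof}

Let $\Psi_0$ consist of a single coloring of $C$. For $s\in\{1,2,3\}$, let $\Psi_s$ consist of the $wy$-diagonal colorings in which the color of $w$ lies in a given set of size $s$. For $s\le2$, the vertex $x$ takes $s+1$ colors in $\Psi_s$. By Lemma~\ref{free}, the colorings in $\Psi_1$ together extend to a set $[t\ne c]$, and those in $\Psi_2$ to all colorings of $T$.

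Suppose that $C$ starts a step, with faces $xyzmp$ and $xwzmq$. We use $K=xpmq$ as a new ring, with $x,m$ in the roles of $w,y$. The set $\Psi_s$ on $C$ extends to a set $\Psi_{s+1}$ on $K$. If no triangle contains $x$ or $m$, then $K$ is guarded in the part beyond it. Indeed, a path of length three from $x$ to $m$ would leave $p$ or $q$ with degree two.

The ring $C$ is \emph{frozen} if all edges incident with $L\cup\{w,y\}$ are clean. It is \emph{plain} if it is frozen and not narrow.

\begin{lemma}\label{plain}
A plain ring stays plain under folds, under drags at a ring at distance at least four from $\{w,y\}$, and under contraction of a layer at distance at least three from $\{w,y\}$ (followed by taking a skeleton).

If $C$ is plain and the other ring is a triangle $T$ disjoint from $L$, then $A\supseteq[t\ne1]$ for some $t$. If in addition a clean cut separates $L$ and its neighbors from $T$, then $|A|=6$.
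\end{lemma}
\begin{proof}
Suppose that $C$ is narrow after a fold. Before the fold, all faces at $L\cup\{w,y\}$ have length at least five. By Lemma~\ref{fold}, a new $5$-face contains one such face, and a new $6$-face contains one such face or two $5$-faces. So $C$ was already narrow, unless the $6$-face, say at $w$, contained two $5$-faces.

In that case, a third neighbor of $w$ would lie inside the $6$-face, since $L$ is independent and the edges at $w$ are clean. It would be incident only with the two $5$-faces, and so have degree two. Hence $w$ had degree two. The $5$-face not containing $w$ misses $x$ or $z$, and thus $C$ started a step.

Being narrow or not frozen is witnessed by contractible cycles of length at most six within distance three of $\{w,y\}$, with at most one vertex at distance three. The other two operations create no such cycles.

For the last two claims, fold all $4$-faces and apply Lemma~\ref{base43}.
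\end{proof}

\begin{lemma}\label{freeze}
Suppose that the other ring and all triangles are at distance at least three from $\{w,y\}$. By folds and drags within distance two of $\{w,y\}$, which do not decrease distances from $\{w,y\}$, we reach one of the following:
\begin{itemize}
\item[(a)] there are new triangles, all through the last identified vertex;
\item[(b)] there is no new triangle, $C$ starts a step, and no drag was used;
\item[(c)] there is no new triangle and $C$ is plain.
\end{itemize}
\end{lemma}
\begin{proof}
First eliminate the $4$-faces at $w$ and $y$, and then those at $L$, as described above. Stop when a triangle appears. If $C$ ends up narrow with a $6$-face, then dragging through this face gives (a). After a drag, $z$ keeps degree two, so $C$ cannot start a step.
\end{proof}

\begin{lemma}\label{ends}
Let the other ring $T$ be the only triangle, and let $\ell=d(\{w,y\},T)$.
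\begin{itemize}
\item[(a)] If $\ell\ge3$, then $|A|\ge3$.
\item[(b)] If $\ell\ge4$, then $A$ contains at least two colorings of each sign.
\item[(c)] If $s\in\{0,1\}$ and $\ell\ge7-2s$, then $\Psi_s$ extends to all colorings of $T$.
\end{itemize}
\end{lemma}
\begin{proof}
For (b), apply Lemma~\ref{freeze}. In its case (a), the last piece is proper, and we use Lemma~\ref{free} and Theorem~\ref{pieces}(b). In case (b) we use $\Psi_1$, and in case (c) we use Lemma~\ref{plain}.

We prove (c) first for $s=1$ and then for $s=0$, again by Lemma~\ref{freeze}. In its case (a), the last piece has length at least $4-2s$, and Lemma~\ref{free} and Theorem~\ref{pieces} apply. In case (b), we pass to $\Psi_{s+1}$, and $\ell$ decreases by at most two.

If $C$ is plain and $s=1$, then Lemma~\ref{plain} suffices. If $C$ is plain and $s=0$, apply Corollary~\ref{event} with $S=L\cup\{w,y\}$, $S'=T$ and $N=6$. All new triangles are disjoint from $T$. In outcome (i), combine Lemma~\ref{plain} with Theorem~\ref{pieces}(b). In outcome (ii), use the last claim of Lemma~\ref{plain}. In outcome (iii), a bad precoloring would give two bad shifts after contraction, contrary to Lemma~\ref{plain}.

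To prove (a), we first show the following, allowing further triangles.
\begin{equation}\label{stepfour}
\text{\emph{If $C$ starts a step and no triangle contains $x$, then $|A|\ge4$.}}
\end{equation}
This is clear if $K=xpmq$ is guarded. Otherwise a triangle $T'$ contains $m$. It contains neither $p$ nor $q$, since both have degree at least three. In the disk of length seven between $K$ and $T'$, the part of the boundary outside the $5$-face contains an edge at $p$ and an edge at $q$. So it is not monotone. Hence all four colorings $[m\ne1]$ of $T'$ extend, and (\ref{stepfour}) follows from Theorem~\ref{one}.

Suppose now that (a) fails, so that $A=[t=1]$. Eliminate the $4$-faces at $w$ and $y$. No triangle appears, as it would be disjoint from $T$ and Theorem~\ref{pieces}(b) would apply. Call the resulting graph $G$.

Next, fold a copy of $G$ to a reduced graph as in the proof of Lemma~\ref{free}. We identify only vertices outside $L\cup\{w,y\}$, and we replace $T$ by the first triangle whenever a new one appears. Still $|A|=2$. By Lemma~\ref{base43} and (\ref{stepfour}), the faces at $w$ and $y$ are finally a $5$-face and a $6$-face, or a single $7$-face.

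Going back through the folds, Lemma~\ref{fold} shows that the faces of $G$ at $w$ and $y$ have total weight at most three. The lemma applies at each stage. Indeed, a face of length at most seven that contains (say) $w$ and passes through $o$ twice has length seven and misses $y$, which would make the total weight too large.

A face that passes through $\{w,y\}$ twice has length at least six, and one that does so three times has length at least eight. So we can assume that $y$ has degree two and that $w$ has at most one edge $wn$ outside $C$. Delete $wn$, if present, and take a skeleton. We still have $A=[t=1]$, since exchanging the colors $2$ and $3$ can always make $n$ differ from the prescribed color of $w$.

If the face at $w$ or at $y$ has length at least six, drag through it. We get a proper piece starting at the new triangle, or, if there is none, at the triangle obtained by suppressing $z$. This contradicts Theorem~\ref{pieces}(b).

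So both faces have length five, and $L=\{x,z\}$. Fold the $4$-faces at $x$ and $z$ by identifying their neighbors. The two vertices have no common neighbor outside $C$, so no triangle through them appears, and $C$ becomes frozen. By Lemma~\ref{plain} and (\ref{stepfour}), $C$ is now narrow with a $6$-face, say $xyzm_2vm_1$. Only neighbors of $x$, or of $z$, were identified with each other. So this cycle lifts to a contractible $6$-cycle before these folds. The lifted cycle encloses the $5$-face at $y$, contrary to Theorem~\ref{disk}.
\end{proof}

\section{Graphs in the cylinder with distant rings}\label{s6}

Let $G$ satisfy the assumptions of Theorem~\ref{main}, and let $\psi$ be a bad precoloring. Suppose that opposite vertices of a ring are joined by a path of length three. Then one of the other two ring vertices has degree two, and we can recolor it. We may therefore assume the following.
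\begin{equation}\label{norm}
\parbox{0.87\linewidth}{\emph{If $\psi$ uses two colors on a ring of length four, then no path of length three joins opposite vertices of this ring.}}
\end{equation}

\begin{lemma}\label{notri}
If $G$ is triangle-free and both rings are guarded, then $G$ is a Thomas-Walls cylinder.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{freeze} at the first ring, and whenever it starts a step, remove the step and repeat. Stop when the ring is plain or three steps have been removed. If it becomes plain, do the same at the second ring, stopping also when four steps have been removed in total.

After $s_1$ and $s_2$ steps, all pairs in $\Psi_{s_1}\times\Psi_{s_2}$ are bad. The pairs $\{w,y\}$ and $\{w',y'\}$ of the current rings are at distance at least $11-2s_1-2s_2$.

Suppose that triangles appear at ring $i$, and let $j$ be the other ring. The triangle $T$ closest to ring $j$ is at distance at least $8-2s_1-2s_2$ from its pair. If $s_1=2$ or $s_2=2$, then one side allows all colorings of $T$ by Lemma~\ref{free}. If $s_i=0$, the same holds by Lemma~\ref{ends}(c). If $s_i=1$, then both sides allow two colorings of each sign, by Lemmas~\ref{free} and~\ref{ends}(b). Each case is a contradiction, so no triangle appears.

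\emph{Case 1: both rings become plain.} Say $s_1\ge s_2$. The sets $S=L\cup\{w,y\}$ and $S'=L'\cup\{w',y'\}$ have clean boundaries and are at distance at least $9-2s_1-2s_2\ge3$. We apply Corollary~\ref{event} exactly $2-s_1$ times. This is possible, since the distance is at least $5$ if $s_1=1$ and at least $9$ if $s_1=0$.

Outcome (i) cannot occur, because by Lemma~\ref{plain} both sides of the triangle would allow two colorings of each sign. After outcome (ii), we continue with the component of the lower side containing the first ring in place of $S$. After outcome (iii), we contract the layer. This increases the number $k$ of colors that $x$ takes in the bad colorings; initially $k=s_1+1$.

Finally we fold all $4$-faces. The rings are still plain, and the clean cuts give $d(L,L')\ge2$ and $k+d(L,L')\ge5$. This contradicts Lemma~\ref{base44}.

\emph{Case 2: the first ring is plain, and $s_2=3$ or $s_1=s_2=2$.} A bad coloring of the first ring is then bad with all $w'y'$-diagonal colorings of the second ring. For $s_1=s_2=2$, this holds because two sets of four permutations of the colors always intersect. By Theorem~\ref{part1}(c), the current graph is a Thomas-Walls cylinder. A frozen guarded ring of such a graph starts a step, a contradiction.

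\emph{Case 3: $s_1=3$.} By Theorem~\ref{part1}(c), the last graph is a Thomas-Walls cylinder. We show by backward induction that so is every earlier graph $H$. Let $H'$ be the graph that follows $H$, obtained from $T'_n$ by patching and framing. The path $s_0\ldots s_n$ shows that $n\ge4$. By Theorem~\ref{part1}(b), $\{w,y\}$ is an interface pair of $H'$, and $n\ge d(\{w,y\},C_2)$.

We claim that the part of $H$ between some $4$-cycle and $C_2$ is a Thomas-Walls cylinder with at least four cycles $K_i$. This is clear if $H'$ arose by removing a step. If it arose by a fold, then $n\ge7$ and $o$ is within distance two of $\{w,y\}$. The cycle corresponding to $K_4$ is at distance at least three from this pair, so the part beyond it was not changed.

By Theorem~\ref{part1}(b), a bad precoloring of $H$ therefore stays bad when the colors are permuted on one ring only. Moreover, $\psi$ is diagonal on $C_2$. Otherwise $C_2$ would be strong in $H'$, contrary to (\ref{norm}). Hence Theorem~\ref{part1}(c) applies to $H$.
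\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a ring $wxyz$ that is not guarded. If $w$ and $y$ are joined by a path of length three, then $\psi(w)\ne\psi(y)$ by (\ref{norm}), and say $x$ has degree two. Replace the path $wxy$ by an edge $wy$. Besides the new ring, this creates at most one triangle $wpy$, which is non-contractible. If there is no such path, then a triangle contains $w$ or $y$.

After these replacements take a skeleton, and cut it along all its triangles. By tameness, triangles can intersect only near the unguarded rings. At each such ring, the parts within distance two of it account for all these intersections, and they end in a triangle all of whose vertices are within distance two of the ring. Between these end zones we have proper pieces of lengths $\ell_1,\ldots,\ell_r$. At each guarded ring we also have a part as in Section~\ref{s5}.

\emph{No ring is guarded.} Then $\sum\ell_i+r-1\ge7$. Suppose that all parts are near $3,3$-quadrangulations. Then $G$ contains one with the same rings, and equals it by Theorem~\ref{disk}. Otherwise some part allows both signs by Lemma~\ref{sign}, and it can play the role of a non-flat piece in (\ref{comb}). We have $r\ge3$, or $r=2$ and $\ell_1+\ell_2\ge6$, or $r=1$ and $\ell_1\ge7$. In each case $\psi$ extends by (\ref{comb}) or Theorem~\ref{pieces}(e), a contradiction.

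\emph{The ring $C_1$ is guarded.} By Lemma~\ref{notri}, we can assume that there is a triangle. Let $\ell$ be the distance from $C_1$ to the first one. By Lemma~\ref{free}, the first part allows both signs. So $\psi$ extends if $r\ge2$, or if $r=1$ and $\ell_1\ge4$. Assume that neither holds.

Suppose that $C_2$ is not guarded. If $r=0$, then $\ell\ge9$ and Lemma~\ref{ends}(c) applies. If $r=1$, then $\ell\ge5$, and we combine Lemma~\ref{ends}(b) with Theorem~\ref{pieces}(b).

Suppose that $C_2$ is guarded too. Define $\ell'$ likewise, and say $\ell\ge\ell'$. If $r=0$, then $\ell+\ell'\ge10$. So $\ell\ge7$ or $\ell'\ge4$, and Lemma~\ref{ends} applies. If $r=1$, then $\ell+\ell'\ge6$ and $\ell\ge3$. By Lemma~\ref{ends}(a) and Theorem~\ref{pieces}(b), all three colorings of some sign extend from $C_1$ to the last triangle. By Lemma~\ref{free}, one of them extends to $C_2$. In every case $\psi$ extends, a contradiction.

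\emph{The bound is optimal.} Take non-contractible triangles $T_1,T_2,T_3$, in this order. Place a contractible $6$-cycle $F$ between $T_1$ and $T_2$, meeting them in two antipodal vertices $f_1$ and $f_2$. Place a non-contractible $5$-cycle $k_0\ldots k_4$ between $T_2$ and $T_3$, meeting them in $k_0\ne f_2$ and in $k_2$. If the first ring is to have length three, it is $T_1$. Otherwise add a ring $wxyz$, a $5$-face $wxyba$ and a $4$-face $wzyp$, where $p\in V(T_1)\setminus\{f_1\}$. Do the same at $T_3$, with $p\ne k_2$.

Leave $F$ and the faces just named empty. Each other region is bounded by a closed walk of even length. Fill it with a deep cylindrical grid, closed by a vertex adjacent to every second vertex of its innermost cycle. This creates no triangles and no shortcuts. The graph is tame, and its rings are at distance $3+1+2$, plus $2$ for each ring of length four. This is one less than the bound.

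Color each ring of length four so that $w$ and $y$ differ. This determines the color of $p$, and the $5$-face determines the winding number of the cycle $wpyba$. The winding number is preserved across quadrangulated regions~\cite{dkt5}. So the precoloring determines the colorings of $T_1$ and $T_3$, and we choose it so that their signs are opposite.

Then $T_2$ and the $5$-cycle have the winding number of $T_3$, and $F$ is monotone. Hence $f_1$ and $f_2$ have the same color, and the color of $k_0$ is determined. On a $5$-cycle with a given winding number, one value of the difference between the colors of $k_2$ and $k_0$ is impossible. Shifting the coloring of the second ring therefore gives a bad precoloring.

A skeleton of this graph is tame and critical, and its rings are at least as far apart. Suppose that it is a Thomas-Walls cylinder or a near $3,3$-quadrangulation. Then $F$ is enclosed by a contractible cycle of length at most five. This cycle meets the shortest paths from the rings to $f_1$ and to $f_2$. So it replaces three edges of a shortest path between the rings by at most two, a contradiction.
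\end{proof}

Our extremal graphs contain triangles. If they are omitted from the construction, we get a triangle-free example with rings at distance $7$. So the best constant for triangle-free graphs lies between $8$ and $11$; we have not determined it.

\end{document}
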